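\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lm}[prop]{Lemma}
\newtheorem{remark}[prop]{Remark}
\newcommand{\F}{{\bf F}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cB}{{\cal B}}

\begin{document}

\title{Rational curves through prescribed points on the supersingular K3 surface with Artin invariant 1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the supersingular K3 surface with Artin invariant 1 in odd characteristic $p$. We prove that a finite set of closed points of $X$ over $\F_{p^2}$ lies on a non-singular rational curve if and only if it can be embedded in the projective line. In particular any $p^2+1$ algebraic points lie on such a curve, and this number is optimal. In characteristic 3, every abstract $(280_r,b_{10})$-configuration is realized by the $\F_9$-rational points and non-singular rational curves. These results follow from the fact that ${\rm Aut}(X)$ induces at least the alternating group on the closed points of every degree.
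\end{abstract}

\section{Introduction}

Let $p$ be an odd prime. A K3 surface in characteristic $p$ is called supersingular when its Picard number is 22. Its Picard lattice then has discriminant $-p^{2\sigma}$, where $\sigma$ is the Artin invariant \cite{A}. There is just one such surface $X$ with $\sigma=1$, namely the Kummer surface of a product of two supersingular elliptic curves (Ogus \cite{O}, Shioda \cite{Sh}). Put $q=p^2$. The surface $X$ has a model over $\F_q$ on which all of its non-singular rational curves and automorphisms are defined, and we always use this model.

For $p=3$, Katsura and Kond\=o \cite{KK} constructed 112 non-singular rational curves on $X$. These contain a $(16)_{10}$-configuration, and they form a $(280_4,112_{10})$-configuration with the $\F_9$-rational points. Afterwards Kond\=o and Shimada \cite{KS} gave generators of ${\rm Aut}(X)$ for $p=3$, and Ojiro \cite{Oj} studied the incidence of the 280 points with an orbit of rational quartic curves. For $p=5$, Katsura, Kond\=o and Shimada \cite{KKS} found a configuration of 96 curves meeting at $\F_{25}$-rational points. In another direction, Bogomolov and Tschinkel \cite{BT} proved that each algebraic point of a Kummer surface over a finite field lies on a rational curve, which is allowed to be singular.

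In this paper we determine, for every odd $p$, all finite subsets of $X(\bar\F_p)$ which lie on a non-singular rational curve. Such a curve is a projective line over $\F_q$. Hence, for each $n$, the set cannot meet more closed points of degree $n$ than $\PP^1$ possesses. We show that {\it this necessary condition is also sufficient}, and that one can even prescribe the parameters at which the curve passes through the points (Theorem \ref{main}). For $p=3$, each of the ${280\choose 10}$ sets of ten $\F_9$-rational points is therefore cut out by a non-singular rational curve. So the $(280_4,112_{10})$-configuration of \cite{KK} can be replaced by an arbitrary $(280_r,b_{10})$-configuration (Theorem \ref{config}). Both results come from a theorem on automorphisms: {\it for every $n$, the image of ${\rm Aut}(X)$ in the group of permutations of $X(\F_{q^n})$ commuting with the Frobenius map contains the commutator subgroup} (Theorem \ref{group}).

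The last statement is an analogue of the strong approximation problem for the Markoff surface, studied by Bourgain, Gamburd and Sarnak \cite{BGS} and by Meiri and Puder \cite{MP}. For K3 surfaces of Markoff type, see Fuchs, Litman, Silverman and Tran \cite{FLST}. As in \cite{MP}, we pass from transitivity to primitivity and then to the alternating group. Our last step uses a theorem of Liebeck and Saxl \cite{LS}, which depends on the classification of finite simple groups.

The transitivity is obtained as follows. Write $X={\rm Km}(A)$. The points of $A$ of a given order $N$ are equivalent under ${\rm Aut}(A)$ (\S\ref{kummer}). We take a curve $C\subset A$ of genus 2 if $p\geq5$, and the curve of genus 4 of \cite{KK} if $p=3$. An automorphism of $X$ carries the image of $C$ to the image of an elliptic curve. So every orbit has equally many points on the two images. On the other hand, in degree $n\geq2$ the curve $C$ has strictly fewer points of order $N$ than an elliptic curve unless $N=p^n\pm1$ (\S\ref{curve}). Thus every orbit contains a point of one of these two orders (\S\ref{orbits}). A variant of this estimate gives the primitivity (\S\ref{blocks}). The device of bounding torsion points by intersecting a curve with its multiples goes back to Lang \cite{L}. For general bounds of size $O(N^2)$ see Boxall \cite{B}; in our argument the value of the constant is essential.

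\section{The Kummer surface of a superspecial abelian surface}\label{kummer}

Let $k=\bar\F_p$. A point means a $k$-point, and a rational point means an $\F_q$-rational point. We fix a supersingular elliptic curve $E:y^2=f(x)$ over $\F_p$ whose $q$-th power Frobenius map is $-p$. Here $f$ is a cubic, and $f=x^3-x$ if $p=3$. Put ${\cal O}={\rm End}(E_k)$. We use the following standard facts. The group $E(k)$ is a torsion group without elements of order $p$. If $p\nmid N$, then ${\cal O}/N{\cal O}={\rm End}(E[N])$. The action on the tangent space at $0$ maps ${\cal O}$ onto $\F_q$.

We set
$$A=E\times E,\qquad X={\rm Km}(A),\qquad G={\rm Aut}(X_k).$$
The $q$-th power Frobenius map $\Fr$ acts on $A(k)$ as $-p$. It therefore acts on $H^2(X_k,{\bf Q}_\ell)$ as the scalar $q$, and
\begin{equation}\label{count}
|X(\F_{q^n})|=q^{2n}+22q^n+1.
\end{equation}
Moreover every divisor class is Galois invariant. A non-singular rational curve on $X$ is determined by its class, so it is defined over $\F_q$ and is isomorphic to $\PP^1$ over $\F_q$. If two such curves have exactly one common point, this point is rational.

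The degree of a point is the length of its orbit under $\Fr$. Let $\Omega_n$ be the set of points of $X$ of degree $n$, and let $Y_n=\Omega_n/\Fr$ be the set of closed points of degree $n$.

We denote by $R_x$ the exceptional curve over $x\in A[2]$, and by $\Sigma$ the union of these 16 curves. Let $D$ and $D'$ be the non-singular rational curves on $X$ obtained from $E\times\{0\}$ and $\{0\}\times E$. For $P\in A\setminus A[2]$ we write $\bar P$ for its image in $X$. For $N\geq3$ prime to $p$, let $O_N\subset X\setminus\Sigma$ be the image of the set of points of order $N$. With $J_r(N)=N^r\prod_{\ell\mid N}(1-\ell^{-r})$, where $\ell$ runs over primes, we have
$$2|O_N|=J_4(N)>0.92N^4,\qquad 2|O_N\cap D|=J_2(N)>0.6N^2.$$
The degree of the points of $O_N$ is the least $n\geq1$ with $p^n\equiv\pm1 \pmod N$. If this degree is at least 2, then $N\geq5$.

For $a\in{\cal O}$ we define automorphisms of $A$ by
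$$u(a)(P_1,P_2)=(P_1+aP_2,P_2),\qquad v(a)(P_1,P_2)=(P_1,P_2+aP_1).$$
Let $\Gamma_m$ be the group generated by all $u(a),v(a)$ with $a\in m{\cal O}$, and put $\Gamma=\Gamma_1$. These groups act on $X$, as do the translations by $A[2]$.

\begin{lm}\label{linear}
Let $N$ be prime to $p$.

$(1)$ $\Gamma_p$ fixes $R_0$ pointwise and induces ${\rm SL}(4,\Z/N\Z)$ on $A[N]$. In particular it is transitive on the points of order $N$.

$(2)$ If $N$ is even, then $\Gamma_N$ fixes $A[N]$ pointwise, commutes with the translations by $A[2]$, and induces $\PSL(2,\F_q)$ on each $R_x$.

$(3)$ $\Gamma$ is generated by $\Gamma_p$ and $\Gamma_N$.

$(4)$ Any two points of $A$ lie on a curve $\gamma(E\times\{0\})$ with $\gamma\in\Gamma$. The intersection of all such curves through a point $P$ is the cyclic group $\langle P\rangle$.
\end{lm}
\begin{proof}
The ideal $p{\cal O}$ kills the tangent space of $E$ and maps onto ${\rm End}(E[N])$. The upper and lower unipotent matrices with $2\times2$ blocks generate all elementary matrices of size 4. This gives (1). Similarly $N{\cal O}$ kills $E[N]$ and maps onto $\F_q$, which gives (2). Assertion (3) follows from ${\cal O}=p{\cal O}+N{\cal O}$.

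For (4), choose $N$ so that $A[N]$ contains the points in question. By (1), the groups $\gamma(E\times\{0\})\cap A[N]$ are all the free direct summands of rank 2. Any two elements lie in such a summand. Finally, write $P=de_1$ with $d\mid N$ for a suitable basis $e_1,\dots,e_4$ of $A[N]$. Then $\langle e_1,e_2\rangle\cap\langle e_1+(N/d)e_4,e_3\rangle=\langle P\rangle$.
\end{proof}

\begin{lm}\label{defined}
Every element of $G$ is defined over $\F_q$.
\end{lm}
\begin{proof}
Let $g'$ be a Galois conjugate of $g\in G$. Then $g^{-1}g'$ preserves every non-singular rational curve. For $\gamma\in\Gamma$, it fixes the four points where $\gamma D$ meets exceptional curves, so it is the identity on $\gamma D$. These curves cover $X\setminus\Sigma$. Hence $g'=g$.
\end{proof}

Recall that a divisor of Kodaira type ${\rm I}_m$ on a K3 surface is a fiber of an elliptic fibration. If two sections are given, the translation by their difference is an automorphism which preserves the fibers and sends one section to the other.

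\begin{lm}\label{tau}
There exists $\tau\in G$ such that $D$ and $D'$ are components of $\tau(\Sigma)$.
\end{lm}
\begin{proof}
Take distinct non-zero $a,b\in E[2]$. Let $D_b$, $D'_a$ and $\Delta$ be the curves on $X$ obtained from $E\times\{b\}$, $\{a\}\times E$ and the diagonal. The cycle
$$D,\ R_{(0,0)},\ D',\ R_{(0,b)},\ D_b,\ R_{(a,b)},\ D'_a,\ R_{(a,0)}$$
is of type ${\rm I}_8$. The curve $R_{(b,0)}$ is a section meeting $D$, and $\Delta$ is a section meeting $R_{(0,0)}$. The translation $\tau$ which sends $R_{(b,0)}$ to $\Delta$ sends $D$ to $R_{(0,0)}$. Hence it interchanges the four exceptional components of the cycle with the other four.
\end{proof}

Let $\cR$ be the $G$-orbit of the curve $R_0$. It contains all $R_x$ and all $\gamma D$ $(\gamma\in\Gamma)$, and these curves cover $X(k)$.

\section{A curve of genus 2 or 4}\label{curve}

If $p\geq5$, then $A_k$ is the Jacobian of a non-singular curve $C$ of genus 2 (Ibukiyama, Katsura and Oort \cite{IKO}). We embed $C$ in $A$ by means of a Weierstrass point. If $p=3$, let $C\subset A$ be the curve $Y^2=X^9-X$ of genus 4, embedded as in \cite[\S7]{KK}. Thus
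$$C^2=2\quad(p\geq5),\qquad C^2=6\quad(p=3).$$
In both cases $C$ is non-singular, passes through $0$, and the inversion of $A$ induces its hyperelliptic involution. The set $S=C\cap A[2]$ has $C^2+4$ elements. For distinct $x,y\in A[2]$, the curves $C+x$ and $C+y$ meet transversally in $C^2$ points, all of which lie in $A[2]$. For $p\geq5$ this is the classical $(16)_6$-configuration. For $p=3$ it is the $(16)_{10}$-configuration of \cite[Theorems 8.3 and 9.1]{KK}.

The curves $C+x$ therefore give 16 disjoint non-singular rational curves $\Theta_x$ on $X$. We put $\Theta=\Theta_0$. Since $\Theta$ is defined over $\F_q$, multiplication by $p$ permutes the points of $C$.

\begin{lm}\label{theta}
The curve $\Theta$ belongs to $\cR$.
\end{lm}
\begin{proof}
Take $0\neq y\in A[2]$ and distinct $x_1,x_2\in S\cap(S+y)$. Then $\Theta+R_{x_1}+\Theta_y+R_{x_2}$ is of type ${\rm I}_4$. Choose $x_3\in S\setminus(S+y)$ and $z\in(S+x_1)\setminus(S+x_2)$. Both $R_{x_3}$ and $\Theta_z$ are sections. Hence $\Theta_z\in\cR$, and so $\Theta\in\cR$.
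\end{proof}

Let $N\geq3$ be prime to $p$, and let $h\in(\Z/N\Z)^*$. We denote by $\theta(N,h)$ the number of points $P$ of order $N$ such that $P\in C$ and $hP\in C$. We put $\theta(N)=\theta(N,1)$. Note that $\theta(N,\pm p^jh)=\theta(N,h)$ for all $j$.

\begin{lm}\label{bezout}
Assume that $h\not\equiv\pm1$ and $ah\equiv b \pmod N$, where $a,b$ are integers prime to $p$. Then
$$\theta(N,h)\leq a^2b^2\,C^2.$$
If $p=3$ and $|b|=1<|a|$, then $\theta(N,h)\leq6a^2-10$.
\end{lm}
\begin{proof}
The kernel of the polarization defined by $C$ has order $(C^2/2)^2$, which is a power of $p$. Hence no non-zero point of $A$ translates $C$ into itself. It follows that multiplication by $a$ maps $C$ birationally onto a curve $[a]C$, numerically equivalent to $a^2C$. The same holds for $b$.

Suppose $|a|\neq|b|$. Then $[a]C\neq[b]C$, so the morphism
$$C\times C\longrightarrow A,\qquad (P,P')\mapsto aP'-bP$$
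has a finite fiber over $0$. The number of points of this fiber is at most the degree of the morphism, which is $([a]C,[b]C)=a^2b^2C^2$. The fiber contains all the pairs $(P,hP)$ counted by $\theta(N,h)$. If $p=3$ and $|b|=1$, it also contains the ten pairs $(aP',P')$ with $P'\in S$.

Suppose $b=\epsilon a$ with $\epsilon=\pm1$. For each point $P$ that we count, $e=hP-\epsilon P$ is a non-zero point of $A[a]$, and $hP\in C\cap(C+e)$. Hence $\theta(N,h)\leq(a^4-1)C^2$.
\end{proof}

\begin{prop}\label{few}
Assume that the points of $O_N$ have degree $n\geq2$ and that $N\neq p^n\pm1$. Then $\theta(N)<J_2(N)$.
\end{prop}
\begin{proof}
First suppose $N<p^2/2$. As $N\geq5$, we have $p\geq5$. By Minkowski's theorem there is $(a,b)\neq(0,0)$ with $ap\equiv b\pmod N$ and $|a|+|b|\leq\sqrt{2N}$. Since $\sqrt{2N}<\min(N,p)$, both $a$ and $b$ are non-zero and prime to $p$. Also $|ab|\leq N/2$, and $p\not\equiv\pm1\pmod N$. Lemma \ref{bezout} gives $\theta(N)=\theta(N,p)\leq N^2/2<J_2(N)$.

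Now suppose $N>p^2/2$. We write
$$N=ap^j-b,\qquad j\geq1,\quad a>0,\quad p\nmid a,\quad 0<|b|\leq(p-1)/2.$$
Assume that $p^j\equiv\pm1\pmod N$. Then $j\geq n\geq2$ and $2N\geq2p^j-p+1>p^j+1$, so $N=p^j\pm1$. Since $N\leq p^n+1$, we get $j=n$, contrary to the hypothesis. Thus Lemma \ref{bezout} applies with $h=p^j$.

If $p\geq5$, we have
$$|ab|\leq\Bigl(N+\frac{p-1}{2}\Bigr)\frac{p-1}{2p}\leq\frac N2,$$
and again $\theta(N)\leq N^2/2<J_2(N)$.

If $p=3$, then $|b|=1$, and $a>1$ because $3^j\not\equiv\pm1$. Hence
$$\theta(N)\leq\tfrac23(N+1)^2-10.$$
If $N$ has at most two prime divisors, then $J_2(N)\geq\frac34\cdot\frac{24}{25}N^2$. This exceeds our bound by $\frac4{75}(N^2-25N+175)>0$. Otherwise $N\geq70$ and $J_2(N)>\frac98\cdot\frac6{\pi^2}N^2>0.6839N^2$. This exceeds our bound for all $N\geq70$.
\end{proof}

\begin{prop}\label{multiplier}
If $h\not\equiv\pm p^j\pmod N$ for all $j$, then $\theta(N,h)\leq N^2/2$.
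\end{prop}
\begin{proof}
We may assume $0<h<N/2$. It suffices to find positive integers $a,b$ prime to $p$ such that $ah\equiv\pm p^jb \pmod N$ for some $j$, and $a^2b^2C^2\leq N^2/2$. Indeed, we can then apply Lemma \ref{bezout} to $\pm p^{-j}h$.

If $p\geq5$, take $a=1$ and let $b$ be the prime-to-$p$ part of $h$.

If $p=3$, we need $ab\leq N/\sqrt{12}=0.288\ldots\cdot N$. The same choice works if $h\leq N/\sqrt{12}$ or $3\mid h$. In the remaining case, 3 divides $N-h$ or $N-2h$. If it divides $N-h$, take $a=1$ and let $b$ be the prime-to-3 part of $N-h$. Then $ab\leq(N-h)/3<0.24N$. If it divides $N-2h$, take $a=2$ and let $b$ be the prime-to-3 part of $N-2h$. Then $ab\leq2(N-2h)/3<0.282N$.
\end{proof}

\section{Orbits of the automorphism group}\label{orbits}

In this section and the next, we fix $n\geq2$ and put $Q=q^n$. Let $G_0$ be the smallest normal subgroup of $G$ containing the image of $\Gamma$. It contains the translations by $A[2]$, since these are commutators of translations with elements of $\Gamma$. By Lemma \ref{linear}, the stabilizer in $G_0$ of any member of $\cR$ induces at least $\PSL(2,\F_q)$ on that member.

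\begin{lm}\label{twist}
The sets $O_{p^n-1}$ and $O_{p^n+1}$ lie in the same $G_0$-orbit.
\end{lm}
\begin{proof}
We identify $D$ with the $x$-line of $E$. For $n=2$ the assertion holds because $\PSL(2,\F_q)$ is transitive on $\F_{q^2}\setminus\F_q$.

Let $n\geq3$ and suppose that the assertion is false. Let $\chi$ be the quadratic character of $\F_Q$, and put $M_\pm=|(-p)^n\mp1|$. If $t\in\F_Q$ and $\chi(f(t))=\pm1$, then $t$ is the $x$-coordinate of a point of $E[M_\pm]$. Define $\phi(t)=1$ if $t$ lies in the $G_0$-orbit containing $O_{M_+}$, and $\phi(t)=-1$ otherwise.

Let $M$ be one of $M_\pm$. If $M\equiv2\pmod4$, a translation by a point of order 2 sends points of order $M/2$ to points of order $M$. So we have $\phi(t)=\chi(f(t))$ unless $f(t)=0$ or $t$ comes from a point of $\ell E[M]$, where either $\ell$ is an odd prime dividing $M$, or $\ell=2$ and $4\mid M$. Each prime $\ell$ occurs in this way for at most one of $M_\pm$. It accounts for at most $(p^n+1)^2/(2\ell^2)$ values of $t$ with $f(t)\neq0$. Therefore
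$$\rho:=\frac1Q\sum_{t\in\F_Q}\phi(t)\chi(f(t))\ \geq\ 1-\frac3Q-\frac{(p^n+1)^2}{Q}\sum_{\ell\neq p}\frac1{\ell^2}.$$
The last sum is less than $0.46$, and less than $0.35$ if $p=3$. Hence $\rho>0.5$ for $p\geq5$, and $\rho>0.6$ for $p=3$.

The substitutions $t\mapsto\lambda^2t+\mu$ $(\lambda\in\F_q^*,\ \mu\in\F_q)$ preserve $\phi$. They form a group of order at least 36, in which the set of roots of $f$ has a stabilizer of order at most 6. So we obtain from $f$ six cubics $f_1,\dots,f_6$ with distinct sets of roots and with $\sum_t\phi(t)\chi(f_i(t))=\rho Q$. Weil's bound gives $|\sum_t\chi(f_i(t)f_j(t))|\leq5\sqrt Q$ for $i\neq j$. By the Cauchy--Schwarz inequality,
$$(6\rho Q)^2\leq Q\sum_t\Bigl(\sum_i\chi(f_i(t))\Bigr)^2\leq Q(6Q+150\sqrt Q).$$
Thus $\rho^2\leq\frac16+\frac{25}{6p^n}$. This is at most $0.2$ for $p\geq5$, and less than $0.33$ for $p=3$. In both cases we have a contradiction.
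\end{proof}

\begin{prop}\label{transitive}
The group $G$ is transitive on $\Omega_n$. Moreover $\theta(M)\geq J_2(M)$ for at least one $M\in\{p^n-1,p^n+1\}$.
\end{prop}
\begin{proof}
Let $\Omega\subset\Omega_n$ be a $G$-orbit, and let $I$ be the set of $N$ with $O_N\subset\Omega$. Then $\Omega\setminus\Sigma$ is the union of these $O_N$. The orbit $\Omega$ meets $D$, because the members of $\cR$ cover $X(k)$. The curves $D$ and $\Theta$ meet $\Sigma$ only in rational points. Hence $I\neq\emptyset$, and Lemma \ref{theta} gives
$$\sum_{N\in I}J_2(N)=2|\Omega\cap D|=2|\Omega\cap\Theta|=\sum_{N\in I}\theta(N).$$
So $\theta(M)\geq J_2(M)$ for some $M\in I$. By Proposition \ref{few}, we have $M=p^n\pm1$. By Lemma \ref{twist}, only one orbit contains such an $O_M$.
\end{proof}

\section{Primitivity}\label{blocks}

Consider a $G$-invariant partition of $\Omega_n$ into $\Fr$-stable subsets, which we call blocks. By Proposition \ref{transitive}, all blocks have the same size. We say that a curve $R\in\cR$ {\it cuts} a block if it meets the block but does not contain it. Let $\cB(R)$ be the set of blocks cut by $R$. Since $\cR$ is a single $G$-orbit, neither $|\cB(R)|$ nor the number of points of $R$ lying in these blocks depends on $R$.

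\begin{lm}\label{cut}
The sets $\cB(R_x)$ $(x\in A[2])$ and $\cB(\gamma D)$ $(\gamma\in\Gamma)$ are all equal to one set $\cB$. Every block in $\cB$ is stable under $\Gamma$.
\end{lm}
\begin{proof}
An automorphism which fixes a point of a block preserves that block. So any $B\in\cB(R_0)$ is stable under $\Gamma_p$.

We claim that $B\not\subset\Sigma$. Otherwise $B$ meets some $R_x$ with $x\neq0$, and is also stable under the conjugate of $\Gamma_p$ by the translation by $x$. These two groups are transitive on $A[2]\setminus\{0\}$ and on $A[2]\setminus\{x\}$ respectively. Hence $|B|=16|B\cap R_y|$ for every $y\in A[2]$. By Lemma \ref{tau}, the block $B'=\tau B$ meets both $D$ and $D'$, and $|B'|=16|B'\cap D|$. Each $u(a)$ fixes $D$ pointwise, and each $v(a)$ fixes $D'$ pointwise. So $B'$ is stable under $\Gamma$, and $B'\setminus\Sigma$ is a union of sets $O_N$ with $N\geq5$. Since $J_4(N)\geq N^2J_2(N)$, we get $|B'|\geq25|B'\cap D|$. This contradiction proves the claim.

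Thus $B$ contains a point of some $O_N$. This point is fixed by $\Gamma_{2N}$. By Lemma \ref{linear}, $B$ is stable under $\Gamma$ and contains $O_N$. So $B$ is cut by each $\gamma D$. This shows $\cB(R_0)\subset\cB(\gamma D)$, and equality follows by counting.

Finally, given $x\in A[2]$, choose $\gamma$ with $x\in\gamma(E\times\{0\})$. The translation by $x$ preserves $\gamma D$ and sends $R_0$ to $R_x$. Hence $\cB(R_x)=\cB(\gamma D)$.
\end{proof}

\begin{prop}\label{primitive}
The group $G$ is primitive on $Y_n$.
\end{prop}
\begin{proof}
We show that either there is only one block, or each block is an orbit of $\Fr$. Take $M$ as in Proposition \ref{transitive}.

Suppose that a block in $\cB$ meets $O_M$. Then it contains $O_M$. So every block has more than $Q+1$ points, and is cut by every member of $\cR$ that it meets. The curves in Lemma \ref{cut} cover $X(k)$, so all blocks belong to $\cB$. Thus $\Gamma$ acts trivially on the set of blocks, and hence so does $G_0$. By Lemma \ref{twist}, one block contains $O_{p^n-1}\cup O_{p^n+1}$. This set has more than $0.92(Q^2+6Q)$ points, which exceeds $|\Omega_n|/2$ by (\ref{count}). Hence there is only one block.

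Suppose now that no block in $\cB$ meets $O_M$. Let $P_0$ have order $M$, and let $B$ be the block of $\bar P_0$. No $\gamma D$ cuts $B$. So $B$ lies on some $\gamma D$, and is disjoint from $\Sigma$. If $\bar P_1\in B$, then Lemma \ref{linear} (4) gives $\langle P_1\rangle=\langle P_0\rangle$. That is, $P_1=hP_0$ with $h\in(\Z/M\Z)^*$. In particular all blocks have at most $M/2$ points. We fix such an $h$. Applying $\Gamma$, we see that $\bar P$ and $\overline{hP}$ lie in the same block for every $P$ of order $M$.

Let $e$ be the number of points of $D$ which lie in blocks cut by $D$. By Lemma \ref{cut}, $2e$ is the sum of $J_2(N)$ over those $N$ for which $O_N$ is contained in such a block. If there are any, the largest of them, $N_0$, satisfies $N_0\geq5$ and $0.92N_0^4<J_4(N_0)\leq M$. Then $2e\leq N_0^3\leq N_0^4/5$. So in any case $2e<M/4$.

Since $\Theta\in\cR$, exactly $e$ points of $\Theta$ lie in blocks cut by $\Theta$. Hence $hP\in C$ for all but at most $2e$ of the points $P\in C$ of order $M$. This gives
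$$\theta(M,h)\geq\theta(M)-2e>0.6M^2-M/4>M^2/2.$$
By Proposition \ref{multiplier}, $h\equiv\pm p^j\pmod M$ for some $j$. Therefore $B$ is an orbit of $\Fr$, and so is every block.
\end{proof}

\section{Permutations of the closed points}

We use the following result (see also \cite[Theorem 7.2]{EFK} for this formulation).

\begin{thm}[Liebeck and Saxl \cite{LS}]\label{LS}
Let $H$ be a primitive permutation group on a finite set $Y$. Assume that some non-trivial element of $H$ moves fewer than $|Y|/3$ points. Then $Y=\Lambda^r$, where $r\geq1$ and $\Lambda$ is the set of $j$-element subsets of a set with $m\geq5$ elements, $1\leq j\leq m/2$. Moreover $\Alt(m)^r\subset H\subset{\rm Sym}(m)\wr{\rm Sym}(r)$, acting by the product action.
\end{thm}

\begin{prop}\label{alt}
For every $n\geq1$, the image of $G$ in ${\rm Sym}(Y_n)$ contains $\Alt(Y_n)$.
\end{prop}
\begin{proof}
First let $n=1$. The members of $\cR$ cover $Y_1$, and the stabilizer of a member is doubly transitive on its rational points. So $G$ is transitive on $Y_1$. We show that any two rational points lie on a common member. We may assume that the first is a point $\bar P\notin\Sigma$. If the second is also outside $\Sigma$, we use Lemma \ref{linear} (4). Otherwise we may assume, after a translation, that it lies on $R_0$. We move $\bar P$ onto $D$ by $\Gamma_p$. Then we move the second point to $R_0\cap D$ by $\Gamma_{q-1}$, which fixes the rational points outside $\Sigma$. Thus $G$ is doubly transitive on $Y_1$.

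If $p\geq5$, take an element of $\Gamma_{q-1}$ acting on each $R_x$ as $z\mapsto-z$. It moves $16(q-1)$ rational points, and $16(q-1)<(q^2+22q+1)/3$. If $p=3$, take $a\in{\cal O}$ of rank one on $E[2]$. Then $u(6a)$ fixes $\Sigma$ pointwise and fixes half of the points of $A[4]$. As $Y_1\setminus\Sigma=O_4$, it moves at most $64<280/3$ rational points. It is non-trivial on $Y_1$, since it moves a point of $O_4\cap D'$ off $D'$. So Theorem \ref{LS} applies in both cases, and double transitivity forces $r=j=1$.

Now let $n\geq2$ and $Q=q^n$. Let $t$ be the number of points of degree $n$ on the affine line. By (\ref{count}) and M\"obius inversion, $|\Omega_n|-22t$ is the number of points of degree $n$ on the affine plane, which is at least $Qt$. So the proportion $s$ of elements of $Y_n$ lying on $\Sigma$ satisfies
$$s\leq\frac{16}{Q+22}<\frac13.$$
The image $L$ of $\Gamma_{Q-1}$ in ${\rm Sym}(Y_n)$ is isomorphic to $\PSL(2,\F_q)$, and it fixes every closed point outside $\Sigma$. By Proposition \ref{primitive}, Theorem \ref{LS} applies. We have to show $r=j=1$.

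Suppose $r\geq2$. An element which permutes the factors of $\Lambda^r$ non-trivially fixes a proportion at most $1/|\Lambda|\leq1/5$ of the points. So $L$ acts on each factor separately. It has an orbit of size $w>1$ on some factor. Then $s\geq w/|\Lambda|\geq w/\sqrt{|Y_n|}$, and hence
$$w^2n\leq s^2|\Omega_n|<256.$$
Since $L$ has a fixed point in $\Lambda^r$, it also has an orbit of size $w$ on $Y_n$. Every orbit of $\PSL(2,\F_q)$ on the non-rational points of $\PP^1$ has at least $q(q-1)$ elements, so $wn\geq72$. Also $w\geq5$, because $L$ is a non-abelian simple group. This gives $w^2n\geq360$, a contradiction.

Suppose $r=1$ and $j\geq2$. Then any two non-trivial elements $g,g'\in{\rm Sym}(m)$ move a common element of $\Lambda$. Indeed, choose $\alpha\neq g\alpha$ and $\beta\neq g'\beta$. Since $2\leq j\leq m-2$, some $j$-element subset contains exactly one of $\alpha,g\alpha$ and exactly one of $\beta,g'\beta$. However, $L$ moves only closed points on $\Sigma$, whereas $u(2p)$ fixes $\Sigma$ pointwise and moves the points of $\Omega_n\cap D'$ off $D'$. This is again a contradiction.
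\end{proof}

Let $W(n)$ be the group of all permutations of $X(\F_{q^n})$ which commute with $\Fr$. It is the product, over $d\mid n$, of the groups $(\Z/d\Z)\wr{\rm Sym}(Y_d)$. Its commutator subgroup is the product of the groups
$$V_d=K_d\rtimes\Alt(Y_d),$$
where $K_d\subset(\Z/d\Z)^{Y_d}$ consists of the vectors whose coordinates have sum zero.

\begin{thm}\label{group}
For every odd prime $p$ and every $n\geq1$, the image of $G$ in $W(n)$ contains the commutator subgroup of $W(n)$.
\end{thm}
\begin{proof}
By (\ref{count}) we have $q^{2d}/2<d|Y_d|<4q^{2d}$, so $|Y_d|$ is strictly increasing in $d$. Thus the groups $\Alt(Y_d)$ are pairwise non-isomorphic non-abelian simple groups. By Proposition \ref{alt}, $[G,G]$ maps onto each of them, and hence onto $\prod_{d\mid n}\Alt(Y_d)$.

Fix $d\mid n$. Choose distinct $y_1,\dots,y_5\in Y_d$ with $y_1$ outside $\Sigma$ and the other four on $R_0$. The 3-cycle $(y_1\,y_2\,y_3)$ is a commutator of two even permutations of these five elements. Lift these two permutations to elements of $G$ fixing all other closed points of degree dividing $n$, and let $g\in W(n)$ be their commutator. On each of those other closed points, both lifts act by powers of $\Fr$. So $g$ moves only points belonging to $y_1,\dots,y_5$, and $g\in V_d$. The conjugates of $g$ under $G$ generate $V_d$ modulo $K_d$.

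Let $\bar P$ be a point of $y_1$. By Lemma \ref{linear} (1), there is $\gamma\in\Gamma_p$ with $\gamma P=-pP$. It acts as $\Fr$ on $y_1$ and trivially on $y_2,\dots,y_5$. Hence $\gamma g\gamma^{-1}g^{-1}$ acts as $\Fr$ on $y_1$, as $\Fr^{-1}$ on $y_2$, and trivially elsewhere. Its conjugates under $G$ generate $K_d$. So the image of $G$ contains $V_d$.
\end{proof}

\section{Rational curves through prescribed points}

Let $\pi_d$ be the number of closed points of degree $d$ on $\PP^1$ over $\F_q$:
$$\pi_1=q+1,\qquad \pi_d=\frac1d\sum_{e\mid d}\mu(d/e)\,q^e\quad(d\geq2).$$

\begin{thm}\label{main}
Let $p$ be an odd prime and let $Z$ be a finite subset of $X(\bar\F_p)$.

{\rm (i)} Assume that $Z$ is stable under $\Fr$, and let $\iota:Z\to\PP^1(\bar\F_p)$ be any injection commuting with $\Fr$. Then there is a closed embedding $\varphi:\PP^1\to X$ over $\F_q$ with $\varphi\circ\iota={\rm id}_Z$.

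{\rm (ii)} The set $Z$ lies on a non-singular rational curve if and only if, for every $d$, it meets at most $\pi_d$ closed points of degree $d$. In this case it lies on infinitely many such curves.

{\rm (iii)} Any $p^2+1$ points of $X(\bar\F_p)$ lie on a non-singular rational curve. This is false for $p^2+2$ points.
\end{thm}
\begin{proof}
(i) We identify $\PP^1$ with $D$, and choose $n$ with $Z\subset X(\F_{q^n})$. The map $\iota$ preserves degrees, so it extends to an element of $W(n)$. For each $d\mid n$, at least two elements of $Y_d$ lie outside $D$. We compose the extension with suitable transpositions of such pairs, and with suitable powers of $\Fr$ on one member of each pair. In this way we obtain an extension in the commutator subgroup. By Theorem \ref{group}, it is induced by some $g\in G$. We take $\varphi=g^{-1}|_D$.

(ii) The condition is necessary because every non-singular rational curve on $X$ is a projective line over $\F_q$. Conversely, under this condition the union of the $\Fr$-orbits of the points of $Z$ admits an injection as in (i). So $Z$ lies on a member of $\cR$. The pointwise stabilizer of $Z$ has finite index in $G$, and $\cR$ is an infinite $G$-orbit. Hence $Z$ lies on infinitely many members.

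(iii) This follows from (ii), since $\pi_d\geq q+1=\pi_1$ for all $d$ and $|X(\F_q)|\geq q+2$.
\end{proof}

An abstract $(v_r,b_s)$-configuration consists of a set with $v$ elements and $b$ subsets with $s$ elements each, such that every element lies in $r$ of the subsets (see \cite{D}).

\begin{thm}\label{config}
Let $v=p^4+22p^2+1$. Take any abstract $(v_r,b_{p^2+1})$-configuration and any identification of its underlying set with $X(\F_{p^2})$. Then its $b$ subsets are the sets of rational points of $b$ non-singular rational curves on $X$.

For $p=3$, this applies to every $(280_r,b_{10})$-configuration. In this case, moreover, every permutation of the $280$ rational points is induced by an automorphism of $X$.
\end{thm}
\begin{proof}
By Theorem \ref{main}, any $q+1$ rational points lie on a non-singular rational curve, and this curve has no other rational points. This proves the assertions on configurations.

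Let $p=3$. Then $X_k$ is isomorphic to the Fermat quartic surface, whose Picard lattice is generated by lines defined over $\F_9$ (\cite[\S\S2, 3]{KK}). By the argument of Lemma \ref{defined}, the isomorphism is defined over $\F_9$. The automorphism ${\rm diag}(1,1,1,\sqrt{-1})$ fixes the 28 rational points of a plane section, and it permutes the other 252 in 63 cycles of length 4. This is an odd permutation. So the last assertion follows from Proposition \ref{alt}.
\end{proof}

\begin{remark}
{\rm Our proof does not cover characteristic 2. There the supersingular K3 surface with Artin invariant 1 is not the Kummer surface of $E\times E$, and we do not know whether Theorem \ref{main} (ii) holds.}
\end{remark}

\end{document}
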